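\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\lam}{\lambda}

\title{A Short Proof of the Characterization\\ of Slow Fibonacci Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of positive integers obeying the Fibonacci recurrence is $n$-slow if it reaches $n$ as late as possible. Chung, Graham and Spiro determined all such sequences, together with the term that follows $n$ in each of them. We give a short, self-contained proof of their full theorem. A single pair of linear inequalities shows that the proposed sequence is slow and, when applied to a geometric progression, also shows that the term after $n$ is $\floor{\phi n}$ or $\ceil{\phi n}$ according to the parity of its index, where $\phi=(1+\sqrt5)/2$. The proof needs no divisibility argument and no estimate of Fibonacci numbers by powers of $\phi$.
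\end{abstract}

\section{Introduction}
A {\it Fibonacci walk} is a sequence $w_1,w_2,\ldots$ of positive integers such that $w_{k+2}=w_{k+1}+w_k$ for all $k\ge1$. We write $w_k(b,a)$ for the walk with $w_1=b$ and $w_2=a$. For a positive integer $n$, let $s(n)$ be the largest index at which $n$ occurs in any Fibonacci walk. This is finite because $w_k\ge k-1$. A pair $(b,a)$ of positive integers is {\it $n$-good}, and its walk is {\it $n$-slow}, if $w_{s(n)}(b,a)=n$.

For example, $s(15)=5$, and there are two $15$-slow walks:
\[
3,\,3,\,6,\,9,\,15,\,24,\ldots\qquad\text{and}\qquad 6,\,1,\,7,\,8,\,15,\,23,\ldots.
\]
With $\phi=(1+\sqrt5)/2$ we have $15\phi=24.27\ldots$, so the terms after $15$ are $\floor{15\phi}$ and $\floor{15\phi}-1$.

Slow walks were studied by Jones and Kiss \cite{JK}, who described the good pairs, and by Englund and Bicknell-Johnson \cite{EB}, following related work of Cohn \cite{C}. Prompted by a question of Stanley about the term after $n$, Chung, Graham and Spiro proved the following characterization, on which the density and gap theorems of \cite{CGS} rest. Here $f_k$ denotes the Fibonacci sequence, with $f_{-1}=1$, $f_0=0$ and $f_{k+2}=f_{k+1}+f_k$.

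\begin{thm}[{\cite[Theorem 1.1]{CGS}}]\label{T-Char}
Let $n\ge2$ and $s=s(n)$. Exactly one triple of integers $(a,b,t)$ satisfies
\begin{equation}\label{E-Rep}
n=af_t+bf_{t-1},\qquad t\ge2,\qquad 1\le a\le b\le f_t,
\end{equation}
and this triple has the following properties.
\begin{itemize}
\item We have $s=t+1$, and the pair $(b,a)$ is $n$-good. The term $w_{s+1}(b,a)$ equals $\floor{\phi n}$ for even $t$ and $\ceil{\phi n}$ for odd $t$.
\item When $a\le f_{t-1}$, no other pair is $n$-good. When $a>f_{t-1}$, exactly one other pair is $n$-good, namely $(b',a')=(b+f_t,a-f_{t-1})$. The term $w_{s+1}(b',a')$ then equals $\floor{\phi n}-1$ for even $t$ and $\ceil{\phi n}+1$ for odd $t$.
\end{itemize}
\end{thm}

The simplest earlier proof we know of is the Fibonacci case of Spiro's argument for general two-term recurrences \cite[Section 2]{Sp}. In that case it does without the bounds on $a$ and $b$ that \cite{CGS} derives from the Frobenius coin problem. Both proofs have an arithmetic half and an analytic half. The arithmetic half solves a linear Diophantine equation using $\gcd(f_t,f_{t-1})=1$, and compares the resulting walks by Cassini's identity. The analytic half uses Binet's formula to derive
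\begin{equation}\label{E-Err}
\phi n-w_{t+2}(b,a)=(-\phi)^{-t}(\phi b-a),
\end{equation}
and uses it again to bound the right side. Mao and Zhao \cite[Section 2]{MZ}, who take the representation \eqref{E-Rep} as known, obtain this bound more quickly from the identity $\phi^t=\phi f_t+f_{t-1}$.

Our proof removes the analytic half. We consider all {\it real} solutions of the recurrence that take the value $n$ at index $t+1$, and parametrize them by their next term. This parametrization takes the place of both the Diophantine equation and Cassini's identity. We then observe that if such a solution is positive at indices $0$ and $1$, its next term lies strictly between two specified consecutive integers. No integer solution can do this, so $s(n)=t+1$. The geometric progression with ratio $\phi$ is positive everywhere, so $\phi n$ lies between those two integers. The only facts needed about $\phi$ are $\phi>0$ and $\phi^2=\phi+1$.

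Several ingredients come from earlier work. The existence of the triple is proved by the same choice of good pair as in \cite{Sp}. The two inequalities behind Lemma~\ref{L-Line}(c) appear, for an integer parameter, in the uniqueness proofs of \cite{CGS} and \cite{Sp}. Running the recurrence backwards from $n$ and a neighboring term is an idea found in Cohn's theorem (as restated in \cite{EB}) and in the reverse walks of \cite[Section 6]{CGS}, which are analyzed there through the convergents to $1/\phi$. What we add is the use of a real parameter, so that the inequalities which prove slowness also prove the rounding rule.

Section~\ref{S-Char} contains the entire proof and relies on no outside result. Section~\ref{S-Con} records two by-products and a question.

\section{The Characterization Theorem}\label{S-Char}
By a {\it real walk} we mean a sequence $x_0,x_1,x_2,\ldots$ of real numbers, of any sign, with $x_{k+2}=x_{k+1}+x_k$ for $k\ge0$. The recurrence can be run in both directions, so any two consecutive terms determine a real walk. A Fibonacci walk becomes a real walk on setting $w_0(b,a)=a-b$. We also have
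\begin{equation}\label{E-Form}
w_{k+1}(b,a)=af_k+bf_{k-1}\qquad(k\ge0),
\end{equation}
since both sides obey the recurrence and they agree for $k=0,1$.

\begin{lem}\label{L-Line}
Let $a,b,t$ be positive integers, let $w_k=w_k(b,a)$, and let $n=w_{t+1}$.
\begin{itemize}
\item[(a)] The real walks $x$ with $x_{t+1}=n$ correspond one-to-one to the real numbers $\lam$, in such a way that
\begin{align*}
x_0&=a-b-\lam f_{t+1}, & x_1&=b+\lam f_t,\\
x_2&=a-\lam f_{t-1}, & x_{t+2}&=w_{t+2}-(-1)^t\lam.
\end{align*}
\item[(b)] Such a walk consists of integers if and only if $\lam$ is an integer.
\item[(c)] If $a\le b\le f_t$ and $x_0,x_1>0$, then $-1<\lam<0$.
\end{itemize}
\end{lem}

\begin{proof}
Write the Fibonacci numbers backwards with alternating signs:
\[
z_k=(-1)^{k-1}f_{t+1-k}\qquad(0\le k\le t+2).
\]
For $0\le k\le t$ we have $z_k+z_{k+1}=(-1)^{k-1}(f_{t+1-k}-f_{t-k})=z_{k+2}$, so these numbers begin a real walk $z$ with integer terms. Note that $z_{t+1}=0$ and $z_{t+2}=-(-1)^t$.

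For each real $\lam$, the walk $x=w+\lam z$ has $x_{t+1}=n$ and satisfies the four formulas in (a). Conversely, given a real walk $x$ with $x_{t+1}=n$, exactly one $\lam$ satisfies the formula for $x_{t+2}$. Then $x$ and $w+\lam z$ agree at indices $t+1$ and $t+2$, so they are equal. This proves (a).

For (b), an integer $\lam$ makes every term of $w+\lam z$ an integer, and the converse follows from the formula for $x_{t+2}$.

For (c), $x_0>0$ gives $\lam f_{t+1}<a-b\le0$, and $x_1>0$ gives $\lam f_t>-b\ge-f_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Char}]
{\it Existence.} Put $t=s-1$. Since $w_3(1,n-1)=n$, we have $t\ge2$. Choose an $n$-good pair $(b,a)$ with $b$ as small as possible. Then $n=af_t+bf_{t-1}$ by \eqref{E-Form}. If $a>b$, the Fibonacci walk $a-b,b,a,\ldots$ reaches $n$ at index $s+1$, which is impossible. If $b>f_t$, taking $\lam=-1$ in Lemma~\ref{L-Line}(a) gives the $n$-good pair $(b-f_t,a+f_{t-1})$, against the choice of $b$. Thus \eqref{E-Rep} holds.

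For the rest of the proof, let $(a,b,t)$ be {\it any} triple satisfying \eqref{E-Rep}, and put $w_k=w_k(b,a)$. Then $w_{t+1}=n$ by \eqref{E-Form}, and all three parts of Lemma~\ref{L-Line} apply.

\medskip
{\it Slowness.} Suppose that a Fibonacci walk $v$ has $v_{t+1+j}=n$ for some $j\ge1$. Then $x_k=v_{k+j}$ for $k\ge0$ defines a real walk of positive integers with $x_{t+1}=n$. By (b) and (c), its parameter $\lam$ is an integer strictly between $-1$ and $0$, a contradiction. Hence $s=t+1$ and $(b,a)$ is $n$-good.

\medskip
{\it Rounding.} Since $\phi^2=\phi+1$, the sequence $x_k=n\phi^{k-t-1}$ is a real walk. Its terms are positive, with $x_{t+1}=n$ and $x_{t+2}=\phi n$. By (a) and (c),
\[
\phi n=w_{s+1}-(-1)^t\lam\qquad\text{for some }-1<\lam<0.
\]
So the integer $w_{s+1}$ is $\floor{\phi n}$ for even $t$ and $\ceil{\phi n}$ for odd $t$.

\medskip
{\it The other good pair.} By (a) and (b), the $n$-good pairs are exactly the pairs $(b+\lam f_t,\,a-\lam f_{t-1})$ with $\lam$ an integer and both entries positive. The bound $b\le f_t$ excludes $\lam\le-1$, and $a\le f_t\le2f_{t-1}$ excludes $\lam\ge2$. Apart from $\lam=0$ this leaves $\lam=1$, which gives a good pair precisely when $a>f_{t-1}$. By (a), the term after $n$ in its walk is $w_{s+1}-(-1)^t$, as required.

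\medskip
{\it Uniqueness.} For every triple satisfying \eqref{E-Rep}, we have shown that $t=s(n)-1$ and that $(b,a)$ is the unique $n$-good pair with least first entry. So $n$ determines the triple.
\end{proof}

\section{Concluding Remarks}\label{S-Con}
The formula \eqref{E-Err} played no part above, but it is used elsewhere in \cite{CGS}, and it is easy to recover. The geometric walk has $x_2=\phi x_1$, so Lemma~\ref{L-Line}(a) gives
\[
-\lam=\frac{\phi b-a}{\phi f_t+f_{t-1}}=\phi^{-t}(\phi b-a).
\]

The rounding argument also carries over to the recurrences
\begin{equation}\label{E-Gen}
x_{k+2}=\alpha x_{k+1}+\beta x_k
\end{equation}
with $\alpha,\beta$ positive integers. Let $g_k$ be the solution with $g_0=0$ and $g_1=1$, and let $\gamma$ be the positive root of $\gamma^2=\alpha\gamma+\beta$.

\begin{prop}\label{P-Gen}
Let $t\ge2$, and let $w$ be a solution of \eqref{E-Gen} with $w_1=b$, $w_2=a$ and $w_{t+1}=n$. If $b\le g_t$ and $a\le\alpha b+(\beta-1)g_{t+1}$, then
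\[
-(\beta-1)\beta^t<(-1)^t(\gamma n-w_{t+2})<\beta^t.
\]
\end{prop}

\begin{proof}
The numbers $z_k=(-\beta)^{k-1}g_{t+1-k}$ for $0\le k\le t+1$ begin a solution of \eqref{E-Gen} with $z_{t+1}=0$ and $z_{t+2}=-(-\beta)^t$. As in Lemma~\ref{L-Line}, the solution $x_k=n\gamma^{k-t-1}$ equals $w+\lam z$ for some real $\lam$. As $n$ is a positive integer,
\[
0<x_1=b+\lam g_t\qquad\text{and}\qquad 0<\beta x_0=a-\alpha b-\lam g_{t+1}.
\]
Hence $-1<\lam<\beta-1$, and the claim follows from $\gamma n-w_{t+2}=-\lam(-\beta)^t$.
\end{proof}

The slow walk singled out in \cite[Theorem 1.1]{Sp} satisfies these hypotheses. The bound $|w_{t+2}-\gamma n|\le2\beta^{t+1}$ stated there can therefore be replaced by $|w_{t+2}-\gamma n|<\max\{1,\beta-1\}\beta^t$.

Chung, Graham and Spiro also asked about slow walks for the tribonacci recurrence. In that setting the real solutions taking the value $n$ at a given index form a plane. Those that are positive from index $0$ onward form a convex region, which again contains a geometric progression.

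\begin{quest}
Can the lattice points of these regions be described well enough to give a tribonacci analogue of Theorem~\ref{T-Char}?
\end{quest}

\end{document}
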